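\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Mixing masas from a circle in the torus]{Mixing masas in the free group factors from a circle in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cameron, Fang and Mukherjee that the free group factors contain uncountably many pairwise non--conjugate mixing masas with Puk\'anszky invariant $\{1,\infty\}$. The masas are built from arc length on a circle in the two--torus, and the spectral analysis reduces to computing one Jacobian. With concentric circles, the same proof realizes every invariant that contains $\infty$. An appendix gives short proofs of two other results of the same authors, on the normalizing algebra of a masa and on mixing inclusions of groups.
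\end{abstract}

\section{Introduction}

This paper concerns maximal abelian self--adjoint subalgebras (masas) of the free group factors. Our purpose is to reprove the concluding theorem of \cite{CFM2} by writing down a single bimodule, from which every assertion of that theorem can be read off.

Neshveyev and St\o rmer \cite{NS} related the Puk\'anszky invariant of a masa coming from a group action to the spectral multiplicities of the action. Dykema, Sinclair and Smith \cite{DSS} used direct sums and free products to realize every set containing $\infty$ as the invariant of a singular masa in a free group factor. Mukherjee \cite{Muk2} then found uncountably many such masas for each set. Mixing is a strengthening of singularity due to Jolissaint and Stalder \cite{JS}. We use the formulation of \cite{CFM1,CFM2}, in which $\E_A$ is the trace preserving conditional expectation onto $A$.

\begin{Definition}
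A masa $A\subset M$ is mixing if $\norm{\E_A(xa_ny)}_2\to0$ whenever $x,y\in M$ lie in the kernel of $\E_A$ and $(a_n)$ is a bounded weakly null sequence in $A$.
\end{Definition}

\begin{Theorem}\emph{\cite[Theorem 6.2]{CFM2}}\label{main}
For every $2\le k\le\infty$ and every countable discrete group $\Gamma$, the factor $L(\F_k*\Gamma)$ contains uncountably many mixing masas with Puk\'anszky invariant $\{1,\infty\}$, no two of which are conjugate by an automorphism.
\end{Theorem}

The only earlier proof known to us is the original one. It starts from the staircase transformation and needs two substantial theorems about it: that it is mixing \cite{Ad} and that its spectrum is singular \cite{Kl}. It also uses the simplicity of rank one spectra, results of \cite{JS,CFM1} on mixing in crossed and free products, and computations of the measure--multiplicity invariant from \cite{CFM2,DSS}. None of these is used below.

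The simplification has two sources. First, purely singular spectrum is more than one needs, because a free product absorbs any absolutely continuous part. A Gaussian action will therefore do, provided its spectral measure $\sigma$ is singular and $\sigma*\sigma$ is absolutely continuous. Such a measure takes work to construct for the group $\Z$, but for $\Z^2$ arc length on a circle is an example. Second, we check maximality and mixing only once, on the final bimodule, so no permanence results for masas are needed.

Several of the ideas have been used before. The closest work on the dynamical side is that of Ryzhikov \cite{Ry}. He used singular measures with absolutely continuous convolution square to construct mixing Gaussian automorphisms with any multiplicity set containing $\infty$. The smoothing property of arc length is classical in harmonic analysis, and mixing bimodules go back to Peterson and Sinclair \cite{PS}. The passage to free group factors through a weighted direct sum and Dykema's theorem \cite{Dy} follows \cite{DSS,Muk2,CFM2}. Our contribution is the choice of example and its direct verification.

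The paper is arranged as follows. Section 2 contains two elementary lemmas on bimodules and states the two general theorems that we quote. In Section 3 we compute the bimodule of the Gaussian crossed product. In Section 4 we prove Theorem \ref{main} and extend it to all invariants containing $\infty$ (Theorem \ref{allS}). The appendix, which is not needed for Theorem \ref{main}, reproves Theorems 3.2 and 4.7 of \cite{CFM2}.

\section{Preliminaries and Setup}

Hilbert spaces are separable. Von Neumann algebras have separable predual and carry a faithful normal tracial state $\tau$.

Let $A=L^\infty(X,\lambda)$, where $X$ is a compact metric space and $\lambda$ gives the trace. A \emph{bimodule} is a Hilbert space $\h$ with two commuting normal unital actions of $A$. By the spectral theorem there is a projection valued measure $P$ on $X\times X$ such that
\[
a\xi b=\int a(s)b(t)\,dP(s,t)\,\xi\qquad(a,b\in A,\ \xi\in\h).
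\]
If $\eta$ is a finite measure on $X\times X$ whose marginals are absolutely continuous with respect to $\lambda$, then $L^2(\eta)$ is a bimodule under multiplication by $a(s)b(t)$. Every bimodule is a direct sum of cyclic ones, and these are of the form $L^2(\eta)$. The \emph{coarse} bimodule is $\C=L^2(\lambda\otimes\lambda)=L^2(A)\otimes L^2(A)$. We write $\h^n$ for the direct sum of $n\le\infty$ copies of $\h$.

The bimodule endomorphisms of $L^2(\eta)^n$ form the type $\mathrm I_n$ algebra $L^\infty(\eta)\,\overline\otimes\,\mathbf B(\ell^2_n)$. Bimodule maps intertwine spectral projections, so there is no nonzero one from $L^2(\eta)$ to $L^2(\eta')$ when $\eta\perp\eta'$. The \emph{Puk\'anszky invariant} $Puk(A)$ of a masa $A\subset M$ is the set of $n\le\infty$ for which the algebra of bimodule endomorphisms of $L^2(M)\ominus L^2(A)$ has a type $\mathrm I_n$ summand.

Call a bimodule \emph{absolutely continuous} if $P$ vanishes on the $\lambda\otimes\lambda$--null sets.

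\begin{Lemma}\label{absorb}
If $\h$ is absolutely continuous, then $\h\oplus\C^\infty\cong\C^\infty$.
\end{Lemma}

\begin{proof}
Each cyclic summand of $\h$ is $L^2(\eta)$ with $\eta\ll\lambda\otimes\lambda$, and so embeds in $\C$. Hence $\C^\infty\cong\h\oplus\h'$ for some $\h'$. Then $\C^\infty\cong\h^\infty\oplus(\h')^\infty$, which is unchanged by adding a copy of $\h$.
\end{proof}

Call a bimodule $\h$ \emph{mixing} if $\langle a_n\xi b_n,\zeta\rangle\to0$ for all $\xi,\zeta\in\h$ and all bounded sequences $(a_n),(b_n)$ in $A$ with $(a_n)$ weakly null.

\begin{Lemma}\label{mix}
$(i)$ Direct sums of mixing bimodules are mixing. The bimodule $L^2(\eta)$ is mixing if $\int a_n(s)b_n(t)\,d\eta\to0$ for all sequences as above. In particular, $\C^\infty$ is mixing.

$(ii)$ If $A\subset M$ is diffuse and abelian, and $L^2(M)\ominus L^2(A)$ is mixing, then $A$ is a mixing masa of $M$.
\end{Lemma}

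\begin{proof}
$(i)$ By uniform boundedness, it suffices to take $\xi,\zeta$ in a total set. This settles direct sums. In $L^2(\eta)$, use the functions $a(s)b(t)$ with $a,b\in A$, and absorb their factors into $a_n$ and $b_n$. For $\C$ the integral is $\tau(a_n)\tau(b_n)$, which tends to $0$.

$(ii)$ Let $\E_A(x)=\E_A(y)=0$, and let $(a_n)$ be bounded and weakly null. The sequence $b_n=\E_A(xa_ny)^*$ is bounded, so
\[
\norm{\E_A(xa_ny)}_2^2=\tau(xa_nyb_n)=\langle a_nyb_n,x^*\rangle\to0 .
\]
Now suppose that $y\in A'\cap M$ and $\E_A(y)=0$. For a Haar unitary $v\in A$ we get $\norm{\E_A(y^*y)}_2=\norm{\E_A(y^*v^ny)}_2\to0$, so $y=0$. Thus $A'\cap M=A$.
\end{proof}

The first theorem we quote is the Gaussian construction together with the Wiener chaos decomposition; see \cite[Appendices D and E]{Ke}.

\begin{Theorem}\label{gauss}
Let $\pi$ be the complexification of an orthogonal representation of a countable group $G$. There is a measure preserving action of $G$ on a standard probability space $\Omega$ whose Koopman representation on $L^2(\Omega)$ is the direct sum of the symmetric tensor powers $\pi^{\odot n}$, $n\ge0$. The term $n=0$ corresponds to the constants.
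\end{Theorem}

The second serves only to identify the ambient factor, as it does in \cite{DSS,CFM2}. It combines the hyperfiniteness of injective algebras \cite{Co} with \cite[\S4]{Dy}.

\begin{Theorem}\label{dyk}
If $(N,\tau)$ is diffuse and injective, then $N*L(\Z)\cong L(\F_2)$.
\end{Theorem}

\section{A Masa from a Gaussian System}

Let $m$ be Haar measure on $\T^2=\mathbb R^2/\Z^2$, and put $\chi_g(y)=e^{2\pi i g\cdot y}$ for $g\in\Z^2$. For $0<r<1/2$, let $\sigma_r$ be normalized arc length on the circle of radius $r$ about $0$ in $\T^2$. This measure is singular and invariant under $y\mapsto-y$.

\begin{Lemma}\label{circle}
For all $r,r'$ we have $\sigma_r*\sigma_{r'}\ll m$. Moreover, $\widehat{\sigma_r}(g)\to0$ as $g\to\infty$.
\end{Lemma}

\begin{proof}
The convolution is the image of normalized Lebesgue measure on $(0,2\pi)^2$ under
\[
(\alpha,\beta)\mapsto r(\cos\alpha,\sin\alpha)+r'(\cos\beta,\sin\beta).
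\]
The Jacobian of this map is $rr'\sin(\beta-\alpha)$. It is therefore a local diffeomorphism off a closed null set, and preimages of null sets are null. The second assertion follows from the Riemann--Lebesgue lemma, since $(\widehat{\sigma_r})^2=\widehat{\sigma_r*\sigma_r}$.
\end{proof}

Fix $r$ and write $\sigma=\sigma_r$. Let $\pi_g$ be multiplication by $\chi_g$ on $L^2(\sigma)$. As $\sigma$ is symmetric, $\pi$ is the complexification of its restriction to the real Hilbert space $\{f:f(-y)=\overline{f(y)}\}$. Let $\Z^2$ act on $\Omega$ as in Theorem \ref{gauss}, and put
\[
N=L^\infty(\Omega)\rtimes\Z^2,\qquad B=L(\Z^2)=L^\infty(\T^2,m),
\]
where the group unitary $u_g$ is identified with $\chi_g$. The algebra $N$ is injective because $\Z^2$ is amenable, and diffuse because it contains $B$.

Let $\eta$ be the image of $\sigma\otimes m$ under $(y,t)\mapsto(t+y,t)$. Both marginals of $\eta$ equal $m$. It is concentrated on the set where $s-t$ lies on the circle, so $\eta\perp m\otimes m$.

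\begin{Theorem}\label{block}
As a $B$--bimodule, $L^2(N)\ominus L^2(B)\cong L^2(\eta)\oplus\h_0$ with $\h_0$ absolutely continuous. The bimodule $L^2(\eta)$ is mixing.
\end{Theorem}

\begin{proof}
Identify $L^2(N)$ with $L^2(\Omega)\otimes L^2(m)$ by $fu_h\mapsto f\otimes\chi_h$, and let $\kappa$ be the Koopman representation. Then $u_g$ acts on the left as $\kappa_g\otimes\chi_g$ and on the right as $1\otimes\chi_g$. By Theorem \ref{gauss}, $L^2(N)$ is the direct sum over $n\ge0$ of the subspaces of $L^2(\sigma^{\otimes n}\otimes m)$ consisting of functions $F(y_1,\dots,y_n,t)$ that are symmetric in the $y_i$. On these,
\begin{equation}\label{action}
(aFb)(y_1,\dots,y_n,t)=a(t+y_1+\dots+y_n)\,b(t)\,F(y_1,\dots,y_n,t).
\end{equation}
Indeed, this holds when $a$ and $b$ are characters, and both sides are normal in each of $a$ and $b$.

The summand $n=0$ is $L^2(B)$. The summand $n=1$ becomes $L^2(\eta)$ after the invertible change of variables $(y,t)\mapsto(t+y,t)$. For $n\ge2$, the sum $z=y_1+\dots+y_n$ has distribution $\sigma^{*n}\ll m$, by Lemma \ref{circle}. Since $(z,t)\mapsto(t+z,t)$ preserves $m\otimes m$, the distribution of $(t+z,t)$ is absolutely continuous with respect to $m\otimes m$. By \eqref{action}, the summands with $n\ge2$ are absolutely continuous.

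Finally, $\int a(s)b(t)\,d\eta=\int(\sigma*a)\,b\,dm$. Convolution by $\sigma$ is a compact operator on $L^2(m)$, since it is diagonal in the basis $(\chi_g)$ and its eigenvalues $\widehat\sigma(g)$ tend to $0$. Hence $\norm{\sigma*a_n}_2\to0$ for every bounded weakly null sequence $(a_n)$ in $B$, and Lemma \ref{mix}$(i)$ applies.
\end{proof}

\section{Mixing Masas in the Free Group Factors}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<c<1$, give $N_c=N\oplus B$ the trace $c\tau\oplus(1-c)\tau$, and set
\[
A_c=B\oplus B\subset N_c,\qquad Q=L(\F_{k-1}*\Gamma),\qquad M_c=N_c*Q .
\]
By Theorem \ref{dyk},
\[
M_c\cong N_c*L(\Z)*L(\F_{k-2}*\Gamma)\cong L(\F_k*\Gamma),
\]
where $\F_0$ is trivial and $\infty-1=\infty-2=\infty$. Write $A_c=L^\infty(X,\lambda)$, where $X$ consists of two copies of $\T^2$ and $\lambda=cm\oplus(1-c)m$. We claim that, as $A_c$--bimodules,
\begin{equation}\label{key}
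L^2(M_c)\ominus L^2(A_c)\cong L^2(\eta)\oplus\C^\infty ,
\end{equation}
where $\eta$ is placed on the square of the first copy of $\T^2$.

The bimodule $L^2(N_c)\ominus L^2(A_c)$ is $L^2(N)\ominus L^2(B)$, with $A_c$ acting through its first summand. By Theorem \ref{block}, it is the sum of $L^2(\eta)$ and an absolutely continuous bimodule. Next, let $\K\subset L^2(M_c)$ be the closed span of the reduced words that begin and end with a letter from $Q$. This space is infinite dimensional. Splitting off the outer letters from $N_c$ in a reduced word gives the usual isomorphism of $N_c$--bimodules
\[
L^2(M_c)\ominus L^2(N_c)\cong L^2(N_c)\otimes\K\otimes L^2(N_c).
\]
The right side contains $L^2(A_c)\otimes\K\otimes L^2(A_c)\cong\C^\infty$. It is also absolutely continuous, because $L^2(N_c)$ embeds in $L^2(A_c)^\infty$ both as a left and as a right $A_c$--module. Lemma \ref{absorb} now gives \eqref{key}.

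Both summands in \eqref{key} are mixing, so $A_c$ is a mixing masa of $M_c$ by Lemma \ref{mix}. Since $\eta\perp\lambda\otimes\lambda$, the endomorphism algebra of \eqref{key} is
\[
L^\infty(\eta)\oplus\big(L^\infty(\lambda\otimes\lambda)\,\overline\otimes\,\mathbf B(\ell^2)\big).
\]
Thus $Puk(A_c)=\{1,\infty\}$.

It remains to recover $c$. For a masa $A$ in a $\mathrm{II}_1$ factor $M$, let $\mathcal S(A)$ be the space of vectors in $L^2(M)\ominus L^2(A)$ orthogonal to every sub--bimodule isomorphic to $L^2(A)\otimes L^2(A)$. Let $p(A)$ be the smallest projection of $A$ whose left action on $\mathcal S(A)$ is the identity. Isomorphisms of $\mathrm{II}_1$ factors preserve the trace, so $\tau(p(A))$ is an isomorphism invariant of the pair $A\subset M$. By \eqref{key} and the singularity of $\eta$, we have $\mathcal S(A_c)=L^2(\eta)$. The first marginal of $\eta$ is Haar measure on the first copy of $\T^2$, so $p(A_c)=1\oplus0$, which has trace $c$. Hence the images of the masas $A_c$, $0<c<1$, in $L(\F_k*\Gamma)$ are pairwise non--conjugate.
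\end{proof}

The closing remark of \cite{CFM2} raises the possibility of obtaining other multiplicities. Using more circles gives the following counterpart, for mixing masas, of the results in \cite{Muk2,Ry}.

\begin{Theorem}\label{allS}
Theorem \ref{main} remains true when $\{1,\infty\}$ is replaced by any subset $E$ of $\{1,2,\dots,\infty\}$ that contains $\infty$.
\end{Theorem}

\begin{proof}
Choose distinct radii $r_j\in(0,1/2)$, $j\in E$, and let $\eta_j$ be the measure $\eta$ associated with $\sigma_{r_j}$. These measures are mutually singular, since the circles are disjoint. Construct $N$ from the representation of $\Z^2$ on $\bigoplus_{j\in E}L^2(\sigma_{r_j})^{j}$.

In the proof of Theorem \ref{block}, the summand $n=1$ becomes the mixing bimodule $\bigoplus_jL^2(\eta_j)^j$. For $n\ge2$, the $n$--th summand embeds in a direct sum of spaces $L^2(\sigma_{r_{j_1}}\otimes\dots\otimes\sigma_{r_{j_n}}\otimes m)$ with the action \eqref{action}. These are absolutely continuous by Lemma \ref{circle}. So \eqref{key} holds with $\bigoplus_jL^2(\eta_j)^j$ in place of $L^2(\eta)$. As before, $A_c$ is a mixing masa, $Puk(A_c)=E$ and $\tau(p(A_c))=c$.
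\end{proof}

\appendix
\section{Two Further Results}

The first result is \cite[Theorem 3.2]{CFM2}, whose proof there rests on Theorems 5.5, 6.6 and 6.9 of \cite{Muk1}. We keep the use of Wiener's theorem from those papers, and replace the three theorems by selecting an atom twice. The polar decomposition step is borrowed from Popa's intertwining technique \cite{Po}.

Let $N(A)$ be the group of unitaries normalizing $A$, and write $\operatorname{Av}_k$ for $\lim_{n}\frac1{2n+1}\sum_{\abs k\le n}$. We use two classical facts.
\begin{itemize}
\item (Wiener) A complex measure $\nu$ on $S^1$ satisfies $\operatorname{Av}_k\abs{\widehat\nu(k)}^2=\sum_t\abs{\nu(\{t\})}^2$.
\item (Dye; see \cite[Chapter 6]{SS}) If $A$ is a masa of a $\mathrm{II}_1$ factor and $z$ is a partial isometry with $zAz^*\subset A$ and $z^*Az\subset A$, then $z\in N(A)''$.
\end{itemize}

\begin{Theorem}
Let $A$ be a masa in a $\mathrm{II}_1$ factor $M$, generated by a Haar unitary $v$. For $x\in M$, the following are equivalent.

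$(i)$ $\operatorname{Av}_k\norm{\E_A(xv^kx^*)}_2^2=0$.

$(ii)$ For each finite set $F\subset\mathcal U(A)$ there are $u_n\in\mathcal U(A)$ with $\norm{\E_A(xwu_nx^*)}_2\to0$ for all $w\in F$.

$(iii)$ $\E_{N(A)''}(x)=0$.

\noindent One may replace $\norm\cdot_2$ by $\norm\cdot_1$ in $(i)$ and $(ii)$, and for either norm one may omit the square in $(i)$.
\end{Theorem}

\begin{proof}
The operators involved have norm at most $\norm x^2$. The last sentence therefore follows from $\norm y_1\le\norm y_2\le(\norm y\norm y_1)^{1/2}$ and the Cauchy--Schwarz inequality for averages.

Identify $A$ with $L^\infty(S^1,\lambda)$ so that $v(t)=t$. For $y\in M$, disintegrate the measure $\langle P(\cdot)y,y\rangle$ as $d\eta_y^s(t)\,d\lambda(s)$. Then $\E_A(yby^*)(s)=\int b\,d\eta_y^s$ for $b\in A$. By Wiener's theorem and bounded convergence, for every $w\in\mathcal U(A)$,
\[
\operatorname{Av}_k\norm{\E_A(ywv^ky^*)}_2^2=W(y),\quad\text{where }W(y)=\int\sum_t\eta_y^s(\{t\})^2\,d\lambda(s).
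\]
The mean ergodic theorem also gives $\operatorname{Av}_kv^{-k}yv^k=\E_A(y)$ in $L^2(M)$.

$(i)\Rightarrow(ii)$. Since $W(x)=0$, we have $\operatorname{Av}_k\sum_{w\in F}\norm{\E_A(xwv^kx^*)}_2^2=0$. Choose the $u_n$ among the powers of $v$.

$(ii)\Rightarrow(iii)$. Let $u\in N(A)$ and $d=\E_A(xu)$. Then $du^*=\operatorname{Av}_kv^{-k}x(uv^ku^*)$. Given $\epsilon>0$, take one of these finite averages $z$ with $\norm{z-du^*}_2<\epsilon$. By $(ii)$, there is $a\in\mathcal U(A)$ with $\norm{\E_A(zax^*)}_2<\epsilon$. As $\E_A(du^*ax^*)=dd^*\,u^*au$, we obtain $\norm{dd^*}_2\le\epsilon(1+\norm x)$. So $d=0$, and $\tau(xu)=0$ for every $u\in N(A)$.

$(iii)\Rightarrow(i)$. Write $[y]$ for the closed bimodule generated by $y$. We claim that if $y\in M$ and $W(y)>0$, then $[y]$ contains a nonzero partial isometry $w$ such that $z^*Az\subset A$ for all $z\in M\cap[w]$.

By measurable selection, there are a Borel set $D$ with $\lambda(D)>0$ and a Borel map $f:D\to S^1$ with $\eta_y^s(\{f(s)\})>0$ for $s\in D$. Extend $f$ by $0$ to an element of $A$. The vector $\xi=P(\operatorname{graph}f|_D)\,y\in[y]$ is nonzero, and every $z\in[\xi]$ satisfies $zv=fz$ and $zv^*=f^*z$. For such $z$ and for $a\in A$, it follows that $z^*az$ commutes with $v$, and so lies in $L^1(A)$. In particular $\abs\xi\in L^2(A)$. The partial isometry $w=\lim_{\epsilon\to0}\xi(\abs\xi+\epsilon)^{-1}$ therefore belongs to $[\xi]$, which proves the claim.

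Suppose that $W(x)>0$. Take $w\in[x]$ as in the claim, and put $e=ww^*$. Since $w^*Aw\subset A$,
\[
W(w^*)=\operatorname{Av}_k\norm{w^*v^kw}_2^2=\operatorname{Av}_k\tau(ev^{-k}ev^k)=\norm{\E_A(e)}_2^2>0 .
\]
Applying the claim to $w^*$ gives a nonzero partial isometry $z\in[w^*]$ with $z^*Az\subset A$. As $z^*\in[w]$, we also have $zAz^*\subset A$. So $z^*$ is a nonzero element of $N(A)''\cap[x]$. This is impossible under $(iii)$, which makes $[x]$ orthogonal to $N(A)''$.
\end{proof}

The second result is \cite[Theorem 4.7]{CFM2}. It needs only the familiar decomposition into double cosets; compare \cite[Proposition 3.1]{RS}.

\begin{Theorem}
Let $\Gamma_0$ be an infinite abelian subgroup of a countable non--abelian group $\Gamma$, and suppose that $A=L(\Gamma_0)$ is a mixing masa of $L(\Gamma)$. Then the bimodule $\ell^2(\Gamma\setminus\Gamma_0)$ is absolutely continuous. If $\Gamma_0$ is torsion--free, then $\Gamma_0$ is malnormal, $\Gamma$ is i.c.c., and this bimodule is $\C^n$ for some $1\le n\le\infty$. In that case $A$ is of product class and $Puk(A)=\{n\}$.
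\end{Theorem}

\begin{proof}
Let $g\notin\Gamma_0$ and $K=\Gamma_0\cap g^{-1}\Gamma_0g$. For $h\in K$ we have $\norm{\E_A(u_gu_hu_g^*)}_2=1$. A sequence of distinct group unitaries is weakly null, so mixing forces $K$ to be finite. Thus $\Gamma_0\times\Gamma_0$ acts on $\Gamma_0g\Gamma_0$ with finite stabilizer, and $\ell^2(\Gamma_0g\Gamma_0)$ embeds in $\ell^2(\Gamma_0\times\Gamma_0)=\C$.

If $\Gamma_0$ is torsion--free, then $K$ is trivial. This is malnormality, and it shows that each nontrivial double coset contributes one copy of $\C$. It also shows that the conjugates $hgh^{-1}$, $h\in\Gamma_0$, are distinct, as are the cosets $hg\Gamma_0$. A nontrivial element of $\Gamma_0$ has centralizer $\Gamma_0$, which therefore has infinite index. So $\Gamma$ is i.c.c.
\end{proof}

\end{document}
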